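\documentclass{elsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\begin{frontmatter}
\title{Eventual Positivity in Bressoud's Conjecture\\ on Finite Analogs of Gordon's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bressoud conjectured that certain alternating sums $G(N,M;\alpha,\beta,K)$ of
$q$-binomial coefficients, which are polynomial analogs of the generating functions
in Gordon's theorem, have nonnegative coefficients even when $\alpha$ and $\beta$
are fractions. We prove this for every $K\geqq5$ with $2\leqq\alpha+\beta\leqq2K-2$,
and for $K=4$ with $3\leqq\alpha+\beta\leqq5$, whenever $N+M$ exceeds a bound
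depending only on $K$. It follows that the Ismail-Kim-Stanton generalization of
Borwein's sign pattern holds for each odd modulus $K\geqq5$ and all sufficiently
long products.
\end{abstract}
\end{frontmatter}

\section{Introduction}
In 1961 Gordon~\cite{bg} extended the Rogers-Ramanujan identities from the
modulus $5$ to every odd modulus. (The notation is explained in \S\ref{Defs}.)

\begin{thm}[Gordon's theorem]
Let $1\leqq i\leqq k$. The partitions in which $1$ occurs fewer than $i$ times, and
any two consecutive integers together occur fewer than $k$ times, have the
generating function $(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty/(q;q)_\infty$.
\end{thm}

The cases $k=3$ and $k=4$ give the products in the Rogers-Selberg identities and in
Bailey's identities of modulus $9$. Sills~\cite{avs} related Gordon's partitions for
$k=3$ to the Rogers-Selberg series by a bijection. He noted that, for several
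neighboring identities, signs in the series obstruct a combinatorial reading.

Signs are also the obstacle for the finite analogs of Gordon's products,
\begin{equation}\label{G}
G(N,M;\alpha,\beta,K):=\sum_{j\in\Z}(-1)^j
q^{Kj((\alpha+\beta)j+\alpha-\beta)/2}\qb{N+M}{N-Kj}.
\end{equation}
If $A=\alpha K$ and $B=\beta K$ are positive integers, then by Jacobi's triple
product identity
\begin{equation}\label{limit}
\lim_{N,M\to\infty}G(N,M;\alpha,\beta,K)=
\frac{(q^A,q^B,q^{A+B};q^{A+B})_\infty}{(q;q)_\infty}.
\end{equation}
When $\alpha$ and $\beta$ are integers in a suitable range, Andrews, Baxter,
Bressoud, Burge, Forrester and Viennot~\cite{six} showed that \eqref{G} counts
partitions with prescribed hook differences. No such interpretation is known for
general fractional $\alpha,\beta$. Bressoud~\cite{dmb96} nevertheless made the
following conjecture.

\begin{conj}[Bressoud]\label{conj}
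Let $K$ be a positive integer and let $N,M,\alpha K,\beta K$ be nonnegative integers
with $1\leqq\alpha+\beta\leqq2K-1$ (strictly if $K=2$) and
$\beta-K\leqq N-M\leqq K-\alpha$. Then $G(N,M;\alpha,\beta,K)$ has nonnegative
coefficients.
\end{conj}

Three families with $K=\alpha+\beta=3$, which converge to Gordon products of
modulus $9$, make up the first Borwein conjecture~\cite{gea}. Wang~\cite{cw} proved
that conjecture by saddle point estimates. Wang and Krattenthaler~\cite{wk} and
Ma~\cite{ma} treated related finite products, and it is suggested in~\cite{wk} that
Conjecture~\ref{conj} might yield to such methods. Infinite families of special
fractional cases have been obtained from positivity-preserving transformations by
Warnaar~\cite{sow}, Berkovich and Warnaar~\cite{bw}, Berkovich~\cite{ab}, and
Berkovich and Dhar~\cite{bd}.

Our main result places no arithmetic restriction on $\alpha$ and $\beta$.

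\begin{thm}\label{main}
For each $K\geqq4$ there is a number $L_0(K)$ such that Conjecture~\ref{conj} holds
whenever $N+M\geqq L_0(K)$ and
\[
2\leqq\alpha+\beta\leqq2K-2\quad(K\geqq5),\qquad
3\leqq\alpha+\beta\leqq5\quad(K=4).
\]
\end{thm}

The case $\alpha+\beta=K$ gives, for long products, the generalization of Borwein's
sign pattern conjectured by Ismail, Kim and Stanton~\cite{iks}.

\begin{cor}\label{IKS}
Let $K\geqq5$ be odd, and let $0<a<K$ with $\gcd(a,K)=1$. For all sufficiently large
$n$, if $s\equiv va\pmod K$ and $|v|<K/2$, then the coefficient of $q^s$ in
$(q^a,q^{K-a};q^K)_n$ is zero or has the sign $(-1)^v$.
\end{cor}

As in~\cite{cw,wk}, we estimate Cauchy's integral. The difficulty is that
\eqref{G} is in general not a dissection of a product, and that it is exponentially
smaller than its largest terms. This cancellation must be controlled for complex
$q$. We do so by a comparison principle (Lemma~\ref{compare}), which reduces the
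problem to a trigonometric inequality (Lemma~\ref{triangle}). The proof of the
comparison principle adapts the test function method from the theory of viscosity
solutions (cf.~\cite{bs}).

\section{Definitions}\label{Defs}
\subsection{Standard Notation}
We write $(x;q)_n=\prod_{r=0}^{n-1}(1-xq^r)$ and $(x,y;q)_n=(x;q)_n(y;q)_n$, and so
on. The $q$-binomial coefficient $\qb LN$ equals $(q;q)_L/((q;q)_N(q;q)_{L-N})$ for
$0\leqq N\leqq L$ and is zero otherwise. From now on $i=\sqrt{-1}$, $q=e^{-t}$, and
$q^x$ means $e^{-tx}$.

\subsection{Special Symbols}
Fix $K,\alpha,\beta$ and the difference $N-M$ as in Theorem~\ref{main}. For each $K$
there are only finitely many choices. Put $L=N+M$, $m=\min(N,M)$, and
\begin{gather*}
p=\alpha+\beta,\qquad p'=2K-p,\qquad p_*=\min(p,p')\geqq2,\qquad \rho=p/K,\\
\alpha'=K-\alpha-N+M,\qquad \beta'=p'-\alpha'.
\end{gather*}
The conditions of the conjecture say that $(\alpha,\alpha')\in[0,p]\times[0,p']$.
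Suppressing $K$, we have the elementary identities (see~\cite[\S1]{sow})
\begin{align}
G(N,M;\alpha,\beta)&=G(M,N;\beta,\alpha),\label{sym}\\
G(N,M;\alpha,\beta)\big|_{q\to1/q}&=q^{-NM}G(N,M;\alpha',\beta'),\label{dual}\\
G(N,M;\alpha,\beta)&=G(N,M-1;\alpha,\beta)+q^MG(N-1,M;\alpha+1,\beta-1).\label{pascal}
\end{align}

\begin{lem}
It suffices to prove Theorem~\ref{main} when $\alpha,\beta,\alpha',\beta'>0$.
\end{lem}
\begin{pf}
The substitutions $j\to\pm1-j$ show that $G=0$ when $(\alpha,\alpha')$ is $(0,0)$ or
$(p,p')$. At any other point of the edge $\alpha=0$, the number $\alpha'$ is a
positive integer. At any other point of the edge $\alpha'=p'$, so is $\beta$.
Identity~\eqref{pascal} replaces such a point by $(\alpha,\alpha'-1)$ and
$(\alpha+1,\alpha')$, each of which is interior or lies on one of these two edges.
Since $\alpha-\alpha'$ increases, at most $2K$ rounds of this process leave only
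interior points. The other two edges follow from~\eqref{sym}.
\end{pf}

We assume this from now on, and write $G(q)$ for \eqref{G}. By the $q$-binomial
theorem,
\[
P_{N,M}(\theta):=\prod_{r=1}^N(1+e^{i\theta}q^{r-\frac12})
\prod_{r=1}^M(1+e^{-i\theta}q^{r-\frac12})=\sum_dq^{d^2/2}\qb L{N-d}e^{id\theta}.
\]
Define
\[
F_{N,M}(\theta):=\sum_dq^{\rho d^2/2}\qb L{N-d}e^{id\theta},
\qquad F_r:=F_{r,r},\qquad P_r:=P_{r,r}.
\]
Then
\begin{equation}\label{dissect}
G(q)=\frac1K\sum_{-K<\nu\leqq K,\ \nu\text{ odd}}
F_{N,M}\Big(\frac{\pi\nu}K+it\,\frac{\alpha-\beta}2\Big).
\end{equation}
Multiplying $P_{N,M}(\theta)$ by $e^{\pm i\theta}$ corresponds to replacing
$F_{N,M}(\theta)$ by
$q^{(\rho-1)/2}e^{\pm i\theta}F_{N,M}(\theta\pm i(\rho-1)t)$. Hence
\begin{equation}\label{rec}
F_r(\theta)=(1+q^{2r-1})F_{r-1}(\theta)
+q^{r-1+\rho/2}\sum_\pm e^{\pm i\theta}F_{r-1}(\theta\pm i(\rho-1)t).
\end{equation}
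Also, $(1-q^{r+d+1})\qb{2r}{r+d+1}=(1-q^{r-d})\qb{2r}{r+d}$ gives
\begin{equation}\label{con}
F_r(\theta)-q^rF_r(\theta+it)=q^{\rho/2}e^{i\theta}
\big(F_r(\theta+i\rho t)-q^rF_r(\theta+i(\rho-1)t)\big).
\end{equation}

For $w\geqq0$, let $a_0,b_0\geqq0$ be the unique solution of
\[
pa_0+p'b_0=\pi,\qquad\sin b_0=w\sin a_0,
\]
and put
\[
\omega_0(w):=a_0+b_0,\qquad \lambda_0(w):=1+w^2+2w\cos\omega_0(w).
\]
For $w>0$ we have $\omega_0<\pi/2$, and so $\lambda_0(w)>1+w^2$. Note also that
$b_0=\arg(1+we^{i\omega_0})$ and
\begin{equation}\label{omega}
\omega_0=\pi/K+(1-\rho)(a_0-b_0).
\end{equation}

\begin{defn}
A \emph{scaling sequence} is a sequence of triples $(m,t,n)$, with $t\in\C$,
$n\to\infty$ and $n\Re t\to\tau_0\in[0,\infty)$, such that either $n=m$, or else
$m/n\to\infty$ and $\tau_0>0$. Put $\ell=1$ in the first case and $\ell=\infty$ in
the second, and let
\[
I(\tau_0):=\int_0^\ell\log\lambda_0(e^{-\tau_0\xi})\,d\xi .
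\]
\end{defn}

\section{A Trigonometric Inequality}
Suppose that $u,a,b\in\C$ satisfy $\sin b=u\sin a$, and put
\[
\lambda=\lambda(u,a,b):=1+u^2+2u\cos(a+b).
\]
Since $e^{-ib}+ue^{ia}=e^{ib}+ue^{-ia}=\cos b+u\cos a$, we have
$\lambda=(\cos b+u\cos a)^2$. Direct multiplication then gives
\begin{equation}\label{ids}
\lambda\sin^2a=\sin^2(a+b),\qquad
\lambda\,\big(1+u^2-2u\cos(a-b)\big)=(1-u^2)^2 .
\end{equation}
Write $a=x+iY$ and $b=x'-iY'$, and put $S=|\sin a|$, $S'=|\sin b|$. From
$|\sin a|^2=\sin^2x+\sinh^2Y$ we obtain
\begin{multline}\label{cosine}
S^2\big(|\lambda|-1-|u|^2\big)=2\sin x\sin x'\cos(x+x')\\
-2\sinh Y\sinh Y'\cosh(Y-Y').
\end{multline}

\begin{lem}\label{mono}
The function $\Gamma(S,S'):=SS'\cos\omega_0(S'/S)$ is nondecreasing in each of
$S,S'>0$.
\end{lem}
\begin{pf}
By symmetry we may assume that $\epsilon:=p/p'\leqq1$. Since $db_0=-\epsilon\,da_0$,
\[
D:=\frac{d\log\cos\omega_0}{d\log w}
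=\frac{(1-\epsilon)\tan\omega_0}{\epsilon\cot b_0+\cot a_0}\geqq0 .
\]
It suffices to show that $D\leqq1$, and we may take $\epsilon<1$. Let
$z=\pi/2-a_0$. As $p\geqq2$, we have $b_0\leqq\epsilon z$, and so
$\pi/2-\omega_0\geqq(1-\epsilon)z$. The function $z\cot z$ decreases from $1$ on
$(0,\pi/2)$. Hence the numerator of $D$ is at most $1/z$, and the denominator is at
least $\cot z+\tan z=2/\sin2z\geqq1/z$.
\end{pf}

\begin{lem}\label{triangle}
Suppose that $u\neq0$, $\sin b=u\sin a$, $|x|,|x'|\leqq\pi/2$, that $c:=pa+p'b$ is
real, and that $|\lambda|>1+|u|^2$. Then $\Re u>0$ and $|a-b|\leqq|c|/p_*$. If
moreover $|c|\geqq\pi$, then
\begin{equation}\label{ridge}
|\lambda|\leqq\lambda_0(|u|)-2S^{-2}\sinh Y\sinh Y' .
\end{equation}
In that case $|\lambda|\leqq\lambda_0(|u|)$, with strict inequality if $u$ is not
real.
\end{lem}
\begin{pf}
If $S=0$, then $a=b=c=0$ and $\lambda=(1+u)^2$, and the claims are clear. Let
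$S\neq0$. Since $c$ is real, $pY=p'Y'$, and by~\eqref{cosine},
\[
\sin x\sin x'\cos(x+x')>\sinh Y\sinh Y'\geqq0 .
\]
Thus, after changing the signs of both $a$ and $b$ if necessary, $x,x'>0$ and
$x+x'<\pi/2$. Then
\[
S^2\Re u=\sin x\sin x'\cosh Y\cosh Y'-\cos x\cos x'\sinh Y\sinh Y'>0 .
\]
Also $YY'\leqq\sinh Y\sinh Y'<xx'$, so $(pY)^2<px\,(c-px)$. This places $pa$ in the
disc with diameter $[0,c]$. Hence $a-b=pa\,(1/p+1/p')-c/p'$ lies in the disc with
diameter $[-c/p',c/p]$, and $|a-b|\leqq c/p_*$.

Now let $c\geqq\pi$, and put $w=\sin x'/\sin x$ and $\omega=x+x'$. Then
$x=\arg(w+e^{i\omega})$ and $x'=\arg(1+we^{i\omega})$. For fixed $w$, both
expressions increase with $\omega\in(0,\pi/2]$. So $px+p'x'\geqq\pi$ forces
$\omega\geqq\omega_0(w)$. By Lemma~\ref{mono},
\[
\sin x\sin x'\cos(x+x')\leqq\Gamma(\sin x,\sin x')\leqq\Gamma(S,S')
=S^2|u|\cos\omega_0(|u|),
\]
and \eqref{ridge} follows from~\eqref{cosine}. If $u$ is not real, then $YY'>0$.
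\end{pf}

\begin{cor}\label{convex}
The function $z\mapsto\log\lambda_0(e^z)$ has a positive second derivative on $\R$.
\end{cor}
\begin{pf}
Take $a=a_0+i\varepsilon p'$ and $b=b_0-i\varepsilon p$ with $\varepsilon$ small, and
let $u=\sin b/\sin a$. Then $\lambda$ is the analytic continuation of $\lambda_0$ to
$u$, and $\arg u\sim-\varepsilon(p\cot b_0+p'\cot a_0)$. By~\eqref{ridge},
$\log|\lambda|-\log\lambda_0(|u|)$ is at most a negative multiple of
$\varepsilon^2$. By Taylor's theorem it equals $-\frac12(\arg u)^2$ times the second
derivative in question, up to $O(\varepsilon^3)$.
\end{pf}

\section{Near the Positive Axis}
\begin{prop}\label{near}
Along a scaling sequence with $n\Im t\to0$, eventually $G(q)\neq0$, and
$n^{-1}\log|G(q)|\to I(\tau_0)$. Moreover $G(1)>0$ for large $m$.
\end{prop}
\begin{pf}
Let $w=e^{-\tau_0\ell}$, and evaluate $a_0,b_0,\omega_0,\lambda_0$ at $w$. Put
$\Lambda_n=n^{-1}\log P_m$ and
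\[
\Lambda(\theta)=\int_0^\ell\log\big(1+2e^{-\tau_0\xi}\cos\theta+e^{-2\tau_0\xi}\big)\,d\xi .
\]
Comparison of sums with integrals gives three facts.
\begin{itemize}
\item $\Lambda_n\to\Lambda$ uniformly in a complex neighborhood of $\omega_0$.
\item $\limsup\Re\Lambda_n(\theta_n)\leqq\Re\Lambda(\theta)$ whenever
$\theta_n\to\theta\in\C$.
\item $\Re\Lambda_n(\theta)\leqq C(1+|\Im\theta|)$ if $\ell=1$. If $\ell=\infty$, the
same bound holds with the extra term $(1+o(1))(\Im\theta)^2/(2\tau_0)$.
\end{itemize}
Choose square roots $\kappa_n$ of $(\rho-1)nt$ converging to a square root $\kappa$
of $(\rho-1)\tau_0$. Termwise integration gives
\begin{equation}\label{gauss}
F_{N,M}(\theta)=\sqrt{\frac n{2\pi}}\int e^{-n\gamma^2/2}
P_{N,M}(\theta+\kappa_n\gamma)\,d\gamma
\end{equation}
along any horizontal line. Since $(\Im\kappa)^2<\tau_0$ when $\ell=\infty$, the
third fact shows that the part of the line far from the origin is negligible on the
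scale $e^{O(n)}$. The limiting exponent in~\eqref{gauss} is
$\Psi_\theta(\gamma)=\Lambda(\theta+\kappa\gamma)-\gamma^2/2$.

\emph{The terms $\nu=\pm1$ of~\eqref{dissect}.} For $\tau_0>0$,
\[
\Lambda'(\omega_0)=-\frac{a_0-b_0}{\tau_0},\qquad
\Lambda''(\theta)=-\frac{1-w^2}{\tau_0(1+2w\cos\theta+w^2)}\quad(|\Re\theta|<\pi).
\]
By~\eqref{omega}, $\gamma_0:=\kappa\Lambda'(\omega_0)$ is a critical point of
$\Psi:=\Psi_{\pi/K}$, and $\pi/K+\kappa\gamma_0=\omega_0$. This is also true when
$\tau_0=0$, for then $\kappa=0$ and $\omega_0=\pi/K$. We claim that $\Re\Psi$ has
its unique maximum on $\gamma_0+\R$ at $\gamma_0$, with $\Psi''(\gamma_0)<0$.

For $\kappa=0$ this is clear. If $\kappa\ne0$ is real, then $\theta=\pi/K+\kappa\gamma$
is real and $\Psi$ is strictly concave while $|\theta|<\pi$. Other values of
$\theta$ give less, because $\Lambda$ is even and $2\pi$-periodic. If $\kappa\ne0$
is imaginary, then $\Re\theta=\omega_0\leqq\pi/2$, so $\Re\cos\theta\geqq0$ and
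\[
\Re\Psi''=-1+(1-\rho)\Re\frac{1-w^2}{1+2w\cos\theta+w^2}\leqq-\rho .
\]
This proves the claim.

Regard $\ell$ for a moment as a real variable. Since $\gamma_0$ is critical, the
derivative of $\Psi(\gamma_0)$ with respect to $\ell$ is
$\log\lambda_0(e^{-\tau_0\ell})$. Hence $\Psi(\gamma_0)=I(\tau_0)$. For
$\ell=\infty$ we have $\Lambda(\theta)=(\pi^2/6-\theta^2/2)/\tau_0$ and
$\omega_0=\pi/p$, which gives
\begin{equation}\label{Iinf}
I(\tau_0)=\frac{\pi^2}{\tau_0}\Big(\frac16-\frac1{2pK}\Big)>0\qquad(\ell=\infty).
\end{equation}

The function $\Psi_n(\gamma)=\Lambda_n(\pi/K+\kappa_n\gamma)-\gamma^2/2$ has a
critical point $\gamma_n\to\gamma_0$. Laplace's method on $\gamma_n+\R$ yields
\[
F_m(\pi/K)=\big(|\Psi''(\gamma_0)|^{-1/2}+o(1)\big)e^{n\Psi_n(\gamma_n)},
\qquad\Psi_n(\gamma_n)\to I(\tau_0).
\]
Passing to $F_{N,M}(\pi/K+it(\alpha-\beta)/2)$ multiplies the integrand near
$\gamma_0$ by a convergent factor, and does not affect the estimates elsewhere. At
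$\gamma_0$ the limit of this factor is
\[
\lambda_0^{|N-M|/2}\exp\big(i(N-M)b_0-i(\alpha-\beta)(a_0-b_0)/2\big).
\]
The argument here equals $\pi/2-\alpha a_0-\alpha'b_0$. For $\nu=-1$ the factor is
the complex conjugate, and $F_m$ is even. So the two terms contribute
\begin{equation}\label{amp}
\frac2K\,\lambda_0^{|N-M|/2}\big(\sin(\alpha a_0+\alpha'b_0)+o(1)\big)F_m(\pi/K)
\end{equation}
to $G(q)$. The sine is positive, since $\alpha a_0+\alpha'b_0$ and
$\beta a_0+\beta'b_0$ are positive and add up to $\pi$.

\emph{The other terms.} By symmetry it suffices, for $\theta_1\in(\pi/K,\pi]$, to
find a horizontal line on which $\max\Re\Psi_{\theta_1}<I(\tau_0)$. For $\kappa=0$
use $\R$, noting that $\Lambda$ decreases strictly on $[0,\pi]$. For real
$\kappa\ne0$ again use $\R$. The maximum of
$\Lambda(\theta)-(\theta-\theta_1)^2/(2\kappa^2)$ is attained in $[0,\theta_1]$, and
this value increases strictly if $(\theta,\theta_1)$ is replaced by
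$(\max(0,\theta-\theta_1+\pi/K),\,\pi/K)$. For imaginary $\kappa\neq0$ use the line
on which $\Re\theta=\theta_*:=\max(\theta_1,\omega_0)$. There
\[
\Re\Psi_{\theta_1}=\Re\Lambda(\theta_*+iy)+\frac{(\theta_*-\theta_1)^2-y^2}{2|\kappa|^2}.
\]
We have $\Re\Lambda(\theta_*+iy)\leqq\Re\Lambda(\omega_0+iy)$ and
$0\leqq\theta_*-\theta_1<\omega_0-\pi/K$. So this is smaller, by a positive
constant, than the corresponding value on the line used for $\nu=1$.

Thus the other terms are exponentially smaller than~\eqref{amp}. Finally, for $t=0$
we have $F_m(\pi/K)=(2+2\cos(\pi/K))^m>0$.
\end{pf}

\section{The Rest of the Circle}
\begin{prop}\label{far}
Along a scaling sequence with $\Re t\geqq0$, $|\Im t|\leqq\pi$ and
$\liminf n|\Im t|>0$,
\[
\limsup n^{-1}\log|G(q)|<I(\tau_0).
\]
\end{prop}

Passing to a subsequence and conjugating, we may assume that
$n\Im t\to\varphi\in(0,\infty]$. When $\varphi$ is finite, put
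$\tau=\tau_0+i\varphi$. The following cases are exhaustive:
\begin{itemize}
\item[(a)] $\varphi=\infty$;
\item[(b)] $\ell=1$, $\pi/2<\varphi<\infty$ and $|\tau|>p_*\tau_0$;
\item[(c)] $\ell=\infty$ and $\varphi<\infty$;
\item[(d)] $\ell=1$, $\varphi<\infty$ and $|\tau|\leqq p_*\tau_0$;
\item[(e)] $\ell=1$ and $\varphi\leqq\pi/2$.
\end{itemize}

\subsection{Termwise Bounds: Cases (a) and (b)}
The coefficient $\qb L{N'}$ is the constant term of $P_{N',L-N'}$. Therefore
\begin{equation}\label{termwise}
|G(q)|\leqq O(n)\max_{N'+M'=L}\ \max_{\theta\in\R}|P_{N',M'}(\theta)| .
\end{equation}

In case (a) we use, for $0<w\leqq1$,
\[
\log|1+we^{i\psi}|\leqq\tfrac12\log(1+w^2)+\frac{w\cos\psi}{1+w^2}.
\]
Sum this over the factors of $P_{N',M'}$. The weights $w/(1+w^2)$ are monotone, so
by partial summation the cosine terms contribute $O(1/|\Im t|)=o(n)$. The remaining
terms are largest when $|N'-M'|\leqq1$. Hence the upper limit is at most
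$\int_0^\ell\log(1+e^{-2\tau_0\xi})\,d\xi<I(\tau_0)$.

In case (b), put $w(\xi)=e^{-\tau_0|\xi|}$. By~\eqref{termwise}, the upper limit is
at most the largest value of
\[
\int\log\big|1+w(\xi)e^{i(\theta-\varphi\xi)}\big|\,d\xi
=\int\!\!\int_0^{w(\xi)}k_v(\theta-\varphi\xi)\,dv\,d\xi,
\quad k_v(\psi):=\frac{v+\cos\psi}{1+2v\cos\psi+v^2},
\]
where $\theta$ is real and $\xi$ runs over an interval of length $2$. For $v<1$ the
function $k_v$ is even, has mean zero, and decreases on $[0,\pi]$. So its integral
over an interval of length at most $2R$ is at most $2\int_0^{\min(R,\pi)}k_v^+$,
where $k_v^+=\max(k_v,0)$. Apply this to the interval on which $w(\xi)\geqq v$, and
interchange the integrations. For $\psi\geqq\pi/2$ use $k_v^+(\psi)\leqq k_v(\pi/2)$.
With $\xi_1=\pi/(2\varphi)<1$ and $w=w(\xi)$, we obtain the bound
\[
\int_0^{\xi_1}\log(1+w^2+2w\cos\varphi\xi)\,d\xi+\int_{\xi_1}^1\log(1+w^2)\,d\xi .
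\]
It therefore suffices to prove that
\begin{equation}\label{numeric}
\int_0^{\pi/2}\log\frac{W+\cos y}{W+\cos\omega_0(w)}\,dy<0,\qquad
w=e^{-\tau_0y/\varphi},\quad W=\frac{w+w^{-1}}2 .
\end{equation}
Since $w\leqq1$, we have $a_0\geqq b_0$ and $\pi=2Kb_0+p(a_0-b_0)$. Recall that
$b_0=\arg(1+we^{i\omega_0})$, an increasing function of both $w$ and $\omega_0$.

For $K\geqq5$ this gives $2\omega_0+6b_0\leqq\pi$. Also $\varphi>\sqrt3\,\tau_0$, so
$w>0.60$ for $y\leqq0.87$ and $w>0.40$ throughout. The expression
$2\omega+6\arg(1+we^{i\omega})$ exceeds $3.16$ at $(w,\omega)=(0.60,0.75)$ and at
$(0.40,0.87)$. Hence, with $y_0=0.75$ and $y_1=0.87$, we have $\omega_0\leqq y_0$
for $y\leqq y_1$, and $\omega_0\leqq y_1$ and $W\leqq W_1:=1.45$ throughout.

For $K=4$ we have $3\omega_0+2b_0\leqq\pi$ and $\varphi>\sqrt8\,\tau_0$, so $w>0.57$.
As $3\omega+2\arg(1+we^{i\omega})>3.15$ at $(0.57,0.85)$, the same conclusions hold
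with $y_0=y_1=0.85$ and $W_1=1.17$.

By $\log(1+z)\leqq z$, the integral in~\eqref{numeric} is at most
\[
\frac{\sin y_0-y_0\cos y_0}{1+\cos y_0}
-\frac{(\pi/2-y_1)\cos y_1-1+\sin y_1}{W_1+\cos y_1}.
\]
This is less than $0.077-0.103$ for $K\geqq5$, and less than $0.115-0.124$ for
$K=4$.

\subsection{Theta Function Bounds: Case (c)}
We have $(q;q)_\infty(q^{L+1};q)_\infty G(q)=\sum_j(-1)^jg(j)$, where
\[
g(y)=q^{Ky(py+\alpha-\beta)/2}(q^{N+1-Ky},q^{M+1+Ky};q)_\infty
\]
is entire. Let $R$ be half an odd integer, within $1$ of $m/(2K)$. The sum over
$|j|<R$ is the integral of $g(y)/(2i\sin\pi y)$ around the rectangle
$|\Re y|\leqq R$, $|\Im y|\leqq\pi\Re(1/t)/(pK)$. Since $m/n\to\infty$, the infinite
products in $g$ are $e^{o(n)}$ on this rectangle. The vertical sides and the terms
with $|j|>R$ contribute $O(e^{-\delta m^2/n})$ for some $\delta>0$, which is
negligible. On the horizontal sides, $1/\sin\pi y=O(|e^{\pm i\pi y}|)$ and
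\[
q^{pKy^2/2}e^{\pm i\pi y}=e^{-\pi^2/(2pKt)}\,q^{pK(y\mp y_*)^2/2},
\qquad y_*=\frac{i\pi}{pKt},
\]
where $y\mp y_*$ is real. Finally, $-\log(q;q)_\infty=\pi^2/(6t)+o(n)$ and
$(q^{L+1};q)_\infty=e^{o(n)}$. So the upper limit is at most
\[
\pi^2\Big(\frac16-\frac1{2pK}\Big)\Re\frac1\tau,
\]
and this is less than $I(\tau_0)$ by~\eqref{Iinf}.

\subsection{A Comparison Principle: Cases (d) and (e)}
Here $n=m$ and $nt\to\tau\neq0$. Let $\Sigma$ be the set of real numbers at distance
at least $\pi/K$ from $2\pi\Z$.

\begin{lem}\label{compare}
Let $f\colon[0,1]\to\R$ and $h\colon\C\to[0,\infty)$ be continuously differentiable
in the real sense, with $f(0)=0$ and $h(y)-|\Im y|\to\infty$ as $|y|\to\infty$. Then
either
\begin{equation}\label{barrier}
|F_n(\sigma+y)|\leqq e^{n(f(1)+h(y))}\qquad(\sigma\in\Sigma,\ y\in\C)
\end{equation}
for all large $n$, or there are $\xi\in[0,1]$, $\sigma\in\Sigma$ and $y,a,b\in\C$
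such that, with $u=e^{-\tau\xi}$, $\theta=\sigma+y$ and $\zeta=a-b$:
\begin{itemize}
\item[(i)] $\sin b=u\sin a$, $pa+p'b=K\theta$, and $\log|\lambda(u,a,b)|\geqq f'(\xi)$;
\item[(ii)] the derivative of $h$ at $y$ is the map $v\mapsto-\Re(\zeta v/\tau)$;
\item[(iii)] $h(y)\leqq h(\theta-\sigma')$ for all $\sigma'\in\Sigma$, and
$h(y)\leqq|\Im y|+\log4+\max|f|$.
\end{itemize}
\end{lem}
\begin{pf}
Suppose that \eqref{barrier} fails for infinitely many $n$. For such $n$, consider
\[
n^{-1}\log|F_r(\sigma+y)|-f(r/n)-h(y)\qquad(0\leqq r\leqq n,\ \sigma\in\Sigma,\ y\in\C).
\]
Since $|F_r(\theta)|\leqq4^ne^{n|\Im\theta|}$ and $F_r$ is periodic, this attains a
positive maximum at some $(r,\sigma_n,y_n)$ with $\sigma_n\in[0,2\pi]$. Property
(iii) holds there, and so $y_n$ is bounded. As $F_0=1$, we have $r\geqq1$. Pass to a
subsequence on which $(r/n,\sigma_n,y_n)\to(\xi,\sigma,y)$, and define $\zeta$
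by~(ii).

With $\theta_n=\sigma_n+y_n$, put $E_n(v)=F_{r-1}(\theta_n+v/n)/F_r(\theta_n)$. By
maximality, locally uniformly in $v$,
\[
|E_n(v)|\leqq\exp\big(-f'(\xi)-\Re(\zeta v/\tau)+o(1)\big).
\]
By the theorems of Montel and Liouville, a subsequence of $E_n$ converges to
$Ce^{-\zeta v/\tau}$, where $|C|\leqq e^{-f'(\xi)}$.

Put $b=(\theta-\rho\zeta)/2$ and $a=b+\zeta$, so that $pa+p'b=K\theta$ and
$a+b=\theta+(1-\rho)\zeta$. Dividing \eqref{rec} by $F_r(\theta_n)$ and passing to
the limit gives $1=C\lambda(u,a,b)$. Thus $C\neq0$ and $|\lambda|\geqq e^{f'(\xi)}$.
In the same way, \eqref{con} for $F_{r-1}$ gives
$1-ue^{-i\zeta}=e^{2ib}(1-ue^{i\zeta})$, which says that $\sin b=u\sin a$.
\end{pf}

Since $|N-M|\leqq K$, the remark before~\eqref{rec} and formula~\eqref{dissect}
express $G(q)$ as a combination, with bounded coefficients, of boundedly many values
$F_n(\sigma+O(1/n))$ with $\sigma\in\Sigma$. So it suffices to prove \eqref{barrier}
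for some $f$ and $h$ with $f(1)<I(\tau_0)$ and $h(0)=0$.

\emph{The choice of $f$.} Let $J\subset(0,1)$ be a closed interval of positive
length on which $u=e^{-\tau\xi}$ is not real. Put
$\lambda_1(w)=(1+w^2+\lambda_0(w))/2$. Consider the triples $(\pm e^{-\tau\xi},a,b)$
with $\xi\in J$ that satisfy the hypotheses of Lemma~\ref{triangle} together with
$|c|\geqq\pi$ and $|\lambda|\geqq\lambda_1(|u|)$. By that lemma they form a compact
set, on which $|\lambda|<\lambda_0(|u|)$. Hence $|\lambda|\leqq e^{-\delta}\lambda_0(|u|)$
on this set for some $\delta>0$. Choose $f$ with $f(0)=0$ and $f(1)<I(\tau_0)$ such
that
\begin{itemize}
\item $f'(\xi)>\log\lambda_1(|u|)$ on $[0,1]$;
\item $f'(\xi)>\log\lambda_0(|u|)-\delta$ on $J$;
\item $f'(\xi)>\log\lambda_0(|u|)$ off $J$.
\end{itemize}
Then any triple $(\pm e^{-\tau\xi},a,b)$ that satisfies the hypotheses of
Lemma~\ref{triangle} and $\log|\lambda|\geqq f'(\xi)$ has $|c|<\pi$.

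\emph{The choice of $h$.} For $\varepsilon>0$ let
\[
h(y)=H\Big(\sqrt{y_1^2+\varepsilon^2}-\varepsilon\Big)+y_2^2/\varepsilon ,
\]
where the real coordinates $y_1,y_2$ and the constant $H$ are given by
\[
y=y_1+iy_2,\ \ H=\pi\Re(1/\tau)\ \text{ in case (d)};\qquad
y=\tau(y_1+iy_2),\ \ H=\pi\ \text{ in case (e)}.
\]
In case (e) we have $|\Im y|\leqq\frac\pi2|y_1|+\tau_0|y_2|$, so
Lemma~\ref{compare} applies in both cases. Suppose that its second alternative holds
for a sequence $\varepsilon\to0$. We pass to subsequences freely, so that in
particular $\xi$ converges. By (iii), $y_2\to0$. By (ii),
\begin{equation}\label{slope}
-\frac{Hy_1}{\sqrt{y_1^2+\varepsilon^2}}=
\begin{cases}\Re(\zeta/\tau)&\text{in case (d)},\\ \Re\zeta&\text{in case (e)}.\end{cases}
\end{equation}

We claim that $y\to0$ in case (e). Otherwise $\Re\zeta\to\pm\pi$ along a
subsequence, so $-\cos\zeta=(1+o(1))\cosh\Im\zeta$. Since $\varphi\leqq\pi/2$, we
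have $\Re u\geqq0$, and therefore
\[
|1+u^2+2u\cosh\Im\zeta|=|u|\,|u+u^{-1}+2\cosh\Im\zeta|\geqq|1+u|^2 .
\]
By~\eqref{ids}, $|\lambda|\leqq|1-u|^2+o(1)\leqq1+|u|^2+o(1)$. This contradicts (i)
and the choice of $f$.

In both cases, then, $\Im(pa+p'b)=K\Im\theta\to0$. It follows that $\Im a$ and
$\Im b$ are bounded, for otherwise \eqref{cosine} would give
$|\lambda|\leqq1+|u|^2$ along a subsequence. Choose integers $l,l'$ such that
$a-\pi l$ and $b-\pi l'$ have real parts in $[-\pi/2,\pi/2]$, and put $k=l-l'$. We
may assume that $k$ has constant parity and that the triple
$((-1)^ku,\,a-\pi l,\,b-\pi l')$ converges. This triple has the same $\lambda$ as
$(u,a,b)$, and its limit satisfies the hypotheses of Lemma~\ref{triangle}. By that
lemma and the choice of $f$, there are a real number $c$ and a complex number $z$
with $|c|<\pi$ and $|z|<\pi/p_*$ such that
\begin{equation}\label{sheet}
\zeta=\pi k+z+o(1),\qquad
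\theta\equiv\frac{\pi pk+c}K+o(1)\pmod{2\pi},
\end{equation}
and $(-1)^ku$ has a limit with positive real part.

In case (e), $\Re u\geqq0$ forces $k$ to be even, and $|\Re\zeta|\leqq\pi$ then
forces $k=0$. So $\theta$ tends to $c/K$ modulo $2\pi$, a point outside the closed
set $\Sigma$. This contradicts $y\to0$.

In case (d), the hypothesis $|\tau|\leqq p_*\tau_0$ gives $|\Re(z/\tau)|<H$. By
\eqref{slope} and \eqref{sheet},
\[
kH+\Re(z/\tau)+o(1)=\Re(\zeta/\tau)\in(-H,H),
\]
so eventually $|k|\leqq1$, and we may take $k$ constant. If $k=0$, then
$|\Re(\zeta/\tau)|$ stays away from $H$, so $y_1\to0$, and we reach the same
contradiction as in case (e). If $k=\pm1$, then eventually $\Re(\zeta/\tau)\neq0$,
so $y_1\ne0$, and (iii) implies $\Re\theta\notin\Sigma$. But the distance from
$(\pm\pi p+c)/K$ to $2\pi\Z$ exceeds $\pi(p_*-1)/K\geqq\pi/K$. Hence \eqref{sheet}
gives $\Re\theta\in\Sigma$ eventually, again a contradiction.

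Thus \eqref{barrier} holds for all small $\varepsilon$. This completes the proof of
Proposition~\ref{far}.

\section{The Coefficients}
\subsection{Proof of Theorem~\ref{main}}
There are $\delta\in(0,\frac12)$ and $n_0$ such that
\begin{equation}\label{zerofree}
G(e^{-t})\neq0\quad\text{if}\quad t_0\geqq0,\ \ \min(m,1/t_0)\geqq n_0,\ \
|t-t_0|\leqq\frac\delta{\min(m,1/t_0)} .
\end{equation}
Indeed, a sequence of counterexamples with $\delta\to0$ and $n_0\to\infty$ would
contain a scaling sequence contradicting Proposition~\ref{near}. In particular, for
large $m$ we have $G(e^{-t})>0$ on $[0,1/n_0]$, and
$\mu(t):=-\frac d{dt}\log G(e^{-t})$ is continuous there.

Suppose that, along a sequence $m\to\infty$, the coefficient of $q^s$ in $G$ is
negative, where $s$ depends on $m$. The hypotheses are invariant under the
duality~\eqref{dual}, which replaces $s$ by $NM-s$ and $\mu(0)$ by $NM-\mu(0)$. So
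we may assume that $s\leqq\mu(0)$.

The series~\eqref{limit} has nonnegative coefficients. For $A\neq B$ it counts
partitions into parts $\not\equiv0,\pm A\pmod{A+B}$. For $A=B\geqq2$, Bressoud's
identity~\cite[(3.4)]{dmb80} states that it equals
\[
\sum_{r_1\geqq\cdots\geqq r_{A-1}\geqq0}
\frac{q^{r_1^2+\cdots+r_{A-1}^2}}
{(q;q)_{r_1-r_2}\cdots(q;q)_{r_{A-2}-r_{A-1}}(q^2;q^2)_{r_{A-1}}}.
\]
Each fixed coefficient of $G$ eventually equals that of~\eqref{limit}. Hence
$s\to\infty$.

The convergence in~\eqref{limit} is locally uniform for $|q|<1$. So for each fixed
$t_1\in(0,1/n_0]$, the value $\mu(t_1)$ stays bounded and is eventually less than
$s$. Consequently $\mu(t_0)=s$ has a least solution $t_0\geqq0$, and $t_0\to0$. Pass
to a subsequence on which $mt_0$ converges in $[0,\infty]$. Take $n=m$ if the limit
is finite and $n=1/t_0$ otherwise. Then $(m,t_0,n)$ is a scaling sequence.

By~\eqref{zerofree}, the functions
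\[
\psi_n(y)=n^{-1}\log G(e^{-t_0-y/n})
\]
are analytic for $|y|<\delta$, and we take them to be real at $0$. Their real parts
are bounded above, by termwise estimation of~\eqref{G}. By Proposition~\ref{near},
$\psi_n(y)\to I(\tau_0+y)$ for $0\leqq y<\delta$. Hence $\psi_n$ converges locally
uniformly in the disc, and $\psi_n''(0)\to V:=I''(\tau_0)$. By
Corollary~\ref{convex} and \eqref{Iinf}, $V>0$. Also $\psi_n'(0)=-s/n^2$.

By Cauchy's formula, the coefficient of $q^s$ equals $e^{st_0}G(e^{-t_0})$ times
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{G(e^{-t_0-i\chi})}{G(e^{-t_0})}\,e^{is\chi}\,d\chi .
\]
For $\chi=y/n$ with $|y|\leqq\delta/2$, the integrand is
$\exp\big(n(-\psi_n''(0)y^2/2+O(|y|^3))\big)$. So for a small fixed $\delta'>0$, the
range $|\chi|\leqq\delta'/n$ contributes $(1+o(1))(2\pi Vn^3)^{-1/2}$. By
Propositions~\ref{near} and~\ref{far}, the largest modulus of the integrand on the
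remaining range is exponentially small in $n$. The coefficient is therefore
eventually positive. This contradiction proves the theorem.

\subsection{Proof of Corollary~\ref{IKS}}
Expand the product by the $q$-binomial theorem, and write the summation index as
$v+Kj$. Since $K$ is odd,
\[
(q^a,q^{K-a};q^K)_n=\sum_{|v|<K/2}(-1)^vq^{Kv(v-1)/2+av}\,
G(n-v,n+v;\alpha_v,K-\alpha_v,K)\big|_{q\to q^K},
\]
where $\alpha_v=(K-1)/2+v+a/K$. Here $p=p'=K$, and both $\alpha_v$ and
$\alpha_v'=(K+1)/2+v-a/K$ lie in $(0,K)$. So Theorem~\ref{main} applies to every
term. The term indexed by $v$ contains only exponents congruent to $av$ modulo $K$,
and the corollary follows.

\section{Discussion}
Theorem~\ref{main} does not settle Conjecture~\ref{conj} in full. For each $K$ it
leaves finitely many cases in the stated range of $\alpha+\beta$, and the compactness
arguments give no numerical value for $L_0(K)$. It also omits $K\leqq3$, the range
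$p_*<3$ for $K=4$, and the range $p_*<2$ for all $K$.

These omissions have different causes. Given $K\geqq3$ and $p_*\geqq2$, the stronger
hypotheses for small $K$ are used only in case (b) of Proposition~\ref{far}, through
inequality~\eqref{numeric}. A sharper estimate there might remove them. The condition
$p_*\geqq2$ lies deeper. If $p<2$, then $\omega_0(w)>\pi/2$ and
$\lambda_0(w)<1+w^2$ for small $w$. A pointwise comparison with $\lambda_0$ is then
no longer available, and one would have to compare integrals instead.

Finally, the proof shows that the coefficients are nonnegative without showing what
they count. A description of the corresponding partitions, together with a map onto
Gordon's partitions in the spirit of~\cite{avs}, remains to be found.

\end{document}
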